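\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of mid--concavity]{A short proof of the
mid--concavity of the ground state for stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric stable processes, ground state, mid--concavity,
symmetric decreasing functions}

\begin{abstract}
We give a short proof of the theorem of Ba\~nuelos, Kulczycki and
M\'endez-Hern\'andez that the ground state of a symmetric stable
process in a rectangle is concave on the middle half of every chord
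parallel to an axis, and decreases away from the center of the chord.
We also recover their theorem on finite dimensional distributions.
The proof rests on one observation: the property that
$f(x+m)+f(x-m)$ is symmetric decreasing for all $0\le m<a/2$ survives
both truncation to $(-a,a)$ and convolution with a symmetric
decreasing kernel.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Brascamp and Lieb \cite{BL}, the ground state of the
Dirichlet Laplacian in a bounded convex domain is log--concave. Their
method is to find a class of functions which is preserved by two
operations, convolution with the heat kernel and multiplication by the
indicator of the domain. For stable processes of index $\alpha<2$ the
log--concave functions are not such a class. Ba\~nuelos, Kulczycki and
M\'endez-Hern\'andez \cite{BKM} found a different concavity property,
\emph{mid--concavity}, and proved that the stable ground state of a
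rectangle has it. The aim of this note is to prove their theorem with a
class whose invariance under the two operations can be checked in a few
lines.

We know of two earlier proofs. The one in \cite{BKM} differentiates
iterated Gaussian integrals, runs three successive inductions to compare
the derivatives at different points, and then passes to stable processes
by subordination. The other is due to Kulczycki \cite{K} and covers a
large family of isotropic unimodal jump processes. It uses the
Ikeda--Watanabe formula and results on killed difference processes, and
it does not treat finite dimensional distributions.

In an interval more is true: the ground state is concave throughout.
This was shown for $\alpha=1$ in \cite{BK}, for integer $2/\alpha$ in
\cite{BD} and \cite{KS}, and for $1<\alpha<2$ in \cite{AJ}. Recently
De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} settled all
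$\alpha$ by proving, with the theory of complete Bernstein functions,
that the ground state is superharmonic in any domain. In dimension two
and higher, however, superharmonicity gives the sign of the sum of the
pure second derivatives, whereas mid--concavity concerns each of them
separately.

Let us fix the notation. For $0<\alpha\le2$, let $X_t$ be the symmetric
$\alpha$--stable process in $\R^d$, $d\ge1$. This is the L\'evy process,
taken with right continuous paths, whose increments over time $t$ have
the density $p_t$ with Fourier transform $e^{-t|\xi|^\alpha}$. By Fourier
inversion, $p_t$ and its derivatives are bounded and continuous. Being a
mixture of centered isotropic Gaussian densities \cite{BG}, $p_t(x)$ is
a nonincreasing function of $|x|$. Throughout,
\[
Q=(-a_1,a_1)\times\dots\times(-a_d,a_d),\qquad 0<a_i<\infty .
\]
We put $\tau=\inf\{t\ge0:X_t\notin Q\}$ and
$T_tf(x)=E_x[f(X_t);\,\tau>t]$. As is well known (see \cite{G},
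\cite{CS}), $L^2(Q)$ has an orthonormal basis of bounded continuous
functions $\varphi_n$ with
\[
T_t\varphi_n=e^{-\lambda_nt}\varphi_n,\qquad
0<\lambda_1<\lambda_2\le\lambda_3\le\cdots,\qquad \varphi_1>0 .
\]
The function $\varphi_1$ is the \emph{ground state}, and we extend it by
zero outside $Q$. It is smooth in $Q$ by interior regularity (see
\cite[\S2]{RS}). We need this last fact only to express monotonicity in
terms of derivatives.

\begin{definition}
A function on $Q$ is \emph{mid--concave} if, for every $i$ and every
fixed choice of the other coordinates, it is a concave function of
$x_i\in[-a_i/2,a_i/2]$.
\end{definition}

The two results to be proved are Theorems 1.1 and 1.2 of \cite{BKM}.

\begin{theorem}\label{thm1}
For $0<\alpha<2$, the ground state $\varphi_1$ is mid--concave on $Q$.
Moreover, for $x\in Q$ and $1\le i\le d$,
\begin{equation}\label{mono}
\frac{\partial\varphi_1}{\partial x_i}(x)\ge0\ \text{ when }x_i<0,
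\qquad
\frac{\partial\varphi_1}{\partial x_i}(x)\le0\ \text{ when }x_i>0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For $0<\alpha\le2$ and $0<t_1<\dots<t_n<\infty$, the function
\[
F(x)=P_x\{X_{t_1}\in Q,\dots,X_{t_n}\in Q\}
\]
is mid--concave on $Q$, and \eqref{mono} holds with $F$ in place of
$\varphi_1$.
\end{theorem}

\begin{remark}
The plan of reaching the ground state through multiple integrals is
taken from \cite{BL} and \cite{BKM}. Comparing slopes at mirror image
points is also the idea behind Lemmas 2.2 and 2.3 of \cite{BKM}, and
reflections drive the proof in \cite{K}. What we add is that all the
necessary comparisons amount to one condition on the sum of two
translates, $f(x+m)+f(x-m)$. Since translations commute with
convolution, the inductions of \cite{BKM} then reduce to Wintner's
elementary lemma \cite{W} that a convolution of symmetric decreasing
functions is symmetric decreasing. We include its usual proof.
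\end{remark}

In \S2 we treat multiple integrals over an interval. In \S3 we obtain
Theorem \ref{thm2} from Fubini's theorem and Theorem \ref{thm1} by
passing to the limit. We close with an example showing that, for general
kernels, the middle half cannot be enlarged.

\section{Mid--concavity for symmetric decreasing kernels}

Call $f:\R\to[0,\infty)$ \emph{symmetric decreasing} if it is even and
is nonincreasing on $[0,\infty)$. Such a function is bounded by $f(0)$.
Fix $a>0$, and set $I=(-a,a)$ and
\begin{gather*}
S_mf(x)=f(x+m)+f(x-m),\\
\calC_a=\{f:\ S_mf\text{ is symmetric decreasing for all }0\le m<a/2\}.
\end{gather*}
Taking $m=0$ shows that every $f\in\calC_a$ is itself symmetric
decreasing. The class $\calC_a$ contains the constant $1$. It is clearly
closed under positive multiples, pointwise limits, and integration over
a parameter against a positive measure, provided the result is finite.

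\begin{proposition}\label{prop}
If $k_1,\dots,k_n$ are symmetric decreasing, then the function
\[
\Phi_n(s_0)=\int_{I^n}\prod_{j=1}^nk_j(s_{j-1}-s_j)\,ds_1\dots ds_n,
\qquad s_0\in\R,
\]
belongs to $\calC_a$.
\end{proposition}

The first lemma below links $\calC_a$ to mid--concavity. The other two
prove the proposition.

\begin{lemma}\label{concave}
If $f\in\calC_a$ is continuous on $I$, then it is concave on
$[-a/2,a/2]$.
\end{lemma}

\begin{proof}
Since $f$ is even, for $0\le m<a/2$ and $h\ge0$ we have
\[
f(m+h)+f(m-h)=S_mf(h)\le S_mf(0)=2f(m).
\]
By evenness again, the outer inequality holds for all $|m|<a/2$. So $f$
is midpoint concave on $[-a/2,a/2]$, and hence concave there by
continuity.
\end{proof}

\begin{lemma}\label{cut}
If $f\in\calC_a$, then $\one_If\in\calC_a$.
\end{lemma}

\begin{proof}
Let $g=\one_If$ and $0\le m<a/2$. The function $g$ is symmetric
decreasing. Hence $S_mg$ is even, and it is nonincreasing on
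$[m,\infty)$, where $x\pm m\ge0$. On $[0,m]$ we have
$|x\pm m|\le2m<a$, so there $S_mg$ equals $S_mf$ and is again
nonincreasing.
\end{proof}

\begin{lemma}\label{conv}
If $g\in\calC_a$ is integrable and $k$ is symmetric decreasing, then
$k*g\in\calC_a$.
\end{lemma}

\begin{proof}
Since $S_m(k*g)=k*S_mg$, we only need Wintner's lemma: if $k$ and $u$
are symmetric decreasing and $u$ is integrable, then $k*u$ is symmetric
decreasing. To see this, write $k=\int_0^\infty\one_{\{k>c\}}\,dc$, and
likewise for $u$. The level sets are intervals centered at $0$. By
Fubini's theorem, the bounded function $k*u$ is therefore an integral of
functions of the form
\[
\one_{(-r,r)}*\one_{(-s,s)}(x)=\min\{2r,\,2s,\,(r+s-|x|)^+\},
\]
with $0\le r\le\infty$ and $0\le s<\infty$. Each of these is symmetric
decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Start from $1\in\calC_a$ and apply $f\mapsto k_j*(\one_If)$ for
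$j=n,n-1,\dots,1$. The result is $\Phi_n$, and each step preserves
$\calC_a$ by Lemmas \ref{cut} and \ref{conv}.
\end{proof}

\section{Mid--concavity for stable processes}

After relabeling the coordinates, it suffices to consider $i=1$. Put
$a=a_1$, so that $Q=I\times Q'$, and write points of $\R^d$ as $(s,y)$
with $s\in\R$ and $y\in\R^{d-1}$. If $d=1$, the variable $y$ and the
integrals over $Q'$ are omitted.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_0=0$. By the Markov property and Fubini's theorem, $F(s_0,y_0)$
equals
\[
\int_{(Q')^n}\bigg[\int_{I^n}\prod_{j=1}^n
p_{t_j-t_{j-1}}(s_{j-1}-s_j,\,y_{j-1}-y_j)\,ds_1\dots ds_n\bigg]
dy_1\dots dy_n .
\]
For fixed $y_0,\dots,y_n$, the bracket is the function $\Phi_n(s_0)$
built from the symmetric decreasing kernels
$k_j=p_{t_j-t_{j-1}}(\,\cdot\,,y_{j-1}-y_j)$. Applying Proposition
\ref{prop} and integrating, we get
\begin{equation}\label{Fin}
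F(\,\cdot\,,y)\in\calC_a\qquad\text{for every }y\in Q'.
\end{equation}
Also, $F$ is smooth, being the convolution of $p_{t_1}$ with an
integrable function. Lemma \ref{concave} now gives mid--concavity, and
$\partial F/\partial x_1$ has the stated signs because $F(\,\cdot\,,y)$
is symmetric decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $t>0$ let $A_n=\{X_{jt/2^n}\in Q,\ j=1,\dots,2^n\}$, and let
$c=\int_Q\varphi_1>0$. We use two standard limits, which hold for all
$x\in\R^d$ and are verified below:
\begin{align}
P_x\{\tau>t\}&=\lim_{n\to\infty}\one_Q(x)P_x(A_n),\label{lim1}\\
c\,\varphi_1(x)&=\lim_{t\to\infty}e^{\lambda_1t}P_x\{\tau>t\}.
\label{lim2}
\end{align}
Fix $y\in Q'$. By \eqref{Fin} and Lemma \ref{cut}, the function
$s\mapsto\one_I(s)P_{(s,y)}(A_n)$ lies in $\calC_a$. Taking the two
limits gives $\varphi_1(\,\cdot\,,y)\in\calC_a$. This yields
\eqref{mono} and, by Lemma \ref{concave}, mid--concavity.

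It remains to verify the limits. Both read $0=0$ outside $Q$, so let
$x\in Q$.

For \eqref{lim1}, let $\bar\tau$ be the first exit time from
$\overline Q$. If $z\notin Q$, then $|z_i|\ge a_i$ for some $i$, so by
symmetry $P_z\{X_r\notin\overline Q\}\ge1/2$ for all $r>0$. Thus
$P_z\{\bar\tau=0\}$ is at least $1/2$, and it equals $1$ by Blumenthal's
zero--one law. Since $X_\tau\notin Q$ when $\tau<\infty$, the strong
Markov property gives $\bar\tau=\tau$ almost surely. The events $A_n$
decrease, and right continuity of the paths gives
\[
\{\tau>t\}\subset\bigcap_nA_n\subset\{\bar\tau\ge t,\ X_t\in Q\}.
\]
Up to a null set the last event is $\{\tau\ge t,\ X_t\in Q\}=\{\tau>t\}$,
which proves \eqref{lim1}.

For \eqref{lim2}, the Cauchy--Schwarz inequality gives
$|T_1f(x)|\le\|p_1\|_2\|f\|_2$. The function $f=\one_Q-c\varphi_1$ is
orthogonal to $\varphi_1$, so for $t>1$,
\[
\big|e^{\lambda_1t}P_x\{\tau>t\}-c\varphi_1(x)\big|
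=e^{\lambda_1t}|T_1T_{t-1}f(x)|
\le e^{\lambda_1t-\lambda_2(t-1)}\|p_1\|_2\|f\|_2 .
\]
The right side tends to $0$ because $\lambda_1<\lambda_2$.
\end{proof}

The proof of \eqref{Fin} used only that $Q'$ is a bounded Borel set and
that the densities $p_t$ are bounded and symmetric decreasing in the
first variable. Hence \eqref{Fin} holds for all cylinders $I\times Q'$
and all L\'evy processes with these properties.

One may ask whether the restriction to the middle half, which entered
through the inequality $2m<a$ in Lemma \ref{cut}, is wasteful. In the
generality of Proposition \ref{prop} it is not.

\begin{proposition}
Let $a=1$, $k_1=\one_{(-1/2,1/2)}$ and $k_2=\frac12\one_{(-1,1)}$. Then
$\Phi_2$ is strictly convex on $(1/2,1)$.
\end{proposition}

\begin{proof}
For $s\in I$ we have $k_2*\one_I(s)=1-|s|/2$. So for $1/2<x<1$,
\[
\Phi_2(x)=\int_{x-1/2}^1\Big(1-\frac s2\Big)\,ds,
\qquad\text{and}\qquad \Phi_2''(x)=\frac12 . \qedhere
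\]
\end{proof}

\end{document}
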